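\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rr}{\mathrm{Re}\,}
\newcommand{\ii}{\mathrm{Im}\,}

\begin{document}

\title{A sharp uniqueness criterion for closed planar curves\\ with radial curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This article studies closed planar curves, simple or not, whose curvature is a positive function $af(r)$ of the distance $r$ from the origin. It determines all $f$ for which the net winding is a non-increasing function of the first integral for every $a>0$. When $f'>0$, the outcome is an explicit local condition on $f$ that is necessary and sufficient for closed solutions to be determined, for every $a$, by their rotation index and order of symmetry. Under this condition all closed solutions are listed, and Berger's count of the simple closed solutions of $\kappa=ar^b$ remains valid, with $b$ replaced by the value of $rf'/f$ on the circular solution. For $\kappa=ar^b$ itself, the classification is extended from simple closed to all closed solutions, for every real $b$.
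\end{abstract}

\noindent
{\small {\bf Keywords.} Prescribed curvature, net winding, period function, Jordan solution.}

\noindent
{\small {\bf MSC2020.} 34C05, 34C25, 53A04.}

\section{Introduction}\label{sec1}

A charged particle in a planar magnetic field follows a curve whose curvature is proportional to the field strength. For a rotationally symmetric field, its trajectories are the solutions of
\begin{equation}\label{eq11}
\kappa = a f(r)\, ,
\end{equation}
where $r$ is the distance from the origin and $a>0$ is inversely proportional to the speed. Throughout, $f$ is smooth and positive on $\R^+$. Although (\ref{eq11}) is integrable \cite{Singer}, listing its closed solutions is not easy. If $f$ is non-increasing then every simple closed (or {\em Jordan\/}) solution is a circle, but for increasing $f$ this can fail \cite{Musina}.

A systematic approach is due to Berger \cite{Berger}. Modulo rotations, the solutions of (\ref{eq11}) correspond to the orbits of a planar flow with a first integral $H$. Each periodic orbit has a {\em net winding\/} $\omega$. The corresponding curve closes up precisely if $\omega=m/n$ is rational, and it then has {\em type\/} $(m,n)$, that is, rotation index $m$ and $n$ maxima of $r$. As with homothetic solutions of curve flows \cite{AL,Andrews}, counting solutions thus hinges on the monotonicity of $\omega$. The main result of \cite{Berger}, Theorem 5.6 there, lists the Jordan solutions for $f(r)=r^b$. If $b>0$ then, modulo rotations, exactly $\lceil\sqrt{1+b}\,\rceil-2$ of them are non-circular. Monotonicity is proved in \cite{Berger} for the so-called untwisted orbits when $b\ge\frac32$, and conjectured for all $b>0$.

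Untwisted orbits represent curves with positive support function. For $f(r)=r^b$, these curves solve the planar isotropic $L_p$ dual Minkowski problem with $(p,q)=(1,b+2)$. That problem was studied by Li and Wan \cite{LW}, and Tao \cite{Tao} recently determined the shape of its period function for all $(p,q)$. In particular, Tao's results contain Berger's conjecture. The relevant proof in \cite{Tao} expresses a Laplace transform by Gamma functions, so it is specific to powers. Twisted orbits, along which the support function changes sign, lie outside the scope of \cite{LW,Tao}.

The present article treats arbitrary positive $f$ and both kinds of orbits. Let
\begin{equation}\label{eq12}
\beta=\frac{rf'}{f}\, ,\qquad K=\frac{1+\beta}{f^2}\, ,\qquad D=\frac{r}{f}\,\frac{\dd}{\dd r}\, ,\qquad S=5(DK)^2-3K\,D^2K\, .
\end{equation}
The main result, Theorem \ref{thm51}, says the following when $f'>0$: {\em For {\rm (\ref{eq11})} to have at most one closed solution of each type, modulo rotations and for every $a>0$, it is necessary and sufficient that $S\ge0$ and that $K$ be constant on no interval.} In this case the types that occur are exactly the coprime pairs with
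$$
m<n<m\sqrt{1+\beta(r_a)}\, ,
$$
where $r_a$ is the radius of the circular solution. For example, $\kappa=\frac19e^{r-9}$ has one non-circular closed solution for each rational number between $1/\sqrt{10}$ and $1$, and no others; two of them are Jordan solutions. For $f(r)=1+r^\lambda$ with $\lambda>0$, the uniqueness property holds precisely if $\lambda\le2$.

Behind this are two characterizations of monotone net winding that assume nothing about $f$ beyond positivity (Theorems \ref{thm32} and \ref{thm44}). They also yield all closed solutions of $\kappa=ar^b$, for every $b\in\R$ (Theorem \ref{thm61}).

Up to a positive factor, $S$ is the coefficient found in \cite[Prop.~4.7]{Berger} that governs $\omega$ for nearly circular solutions. The point here is that its sign also controls orbits of arbitrary size. The model for such a statement is Schaaf's criterion \cite{Schaaf} for the periods of $\ddot x+V'(x)=0$, which involves $5(V''')^2-3V''V''''$. Pairing points of equal potential, as done below, is classical as well \cite{CW,Schaaf} and is used in \cite{Tao}. However, $D$ is not differentiation with respect to the coordinate of the oscillator that arises here, and so a different argument is needed (Lemma \ref{lem43}).

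\subsubsection*{Organization and notation}

Section \ref{sec2} collects the facts about net winding used later. Sections \ref{sec3} and \ref{sec4} deal with twisted and untwisted orbits, respectively. Section \ref{sec5} contains the main result, and Section \ref{sec6} treats $f(r)=r^b$.

Open intervals are written $]x,y[$, and $\R^+=\,]0,\infty[$. The words {\em increasing\/} and {\em decreasing\/} are meant strictly. Always $f:\R^+\to\R^+$ is smooth, $g(r)=rf(r)$, and $G$ is a primitive of $g$. Note that $K=g'/f^3$. With $\beta_j=(r\,\dd/\dd r)^j\beta$, differentiation gives
\begin{align}
K'&=r^2\,(\beta/g^2)'\, ,\label{eq13}\\
f^6S&=2\beta^2(1+\beta)^2+(1+\beta)(6+\beta)\beta_1+5\beta_1^2-3(1+\beta)\beta_2\, .\label{eq14}
\end{align}
Replacing $f$ by $af$ leaves $\beta$ unchanged and multiplies $K$ and $S$ by positive constants.

\section{Periodic orbits and net winding}\label{sec2}

The reduction in this section and the limiting values of $\omega$ come from \cite[Secs.~2,\,3]{Berger}. Short proofs are included to fix conventions.

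A {\bf solution} of $\kappa=f(r)$ is a $C^1$ path $Z:\R\to\C$ with $|\dot Z|=1$ that is smooth and has curvature $f(|Z|)$ wherever $Z\ne0$. Paths differing by a shift of the parameter are identified. A solution is {\bf closed} if it is periodic, and {\bf Jordan} if in addition it is one-to-one over a minimal period. The solutions with constant $|Z|$ are the centered circles whose radius satisfies $g(r)=1$. Any other closed solution has {\bf type} $(m,n)$ if, over a minimal period, its tangent turns by $2\pi m$ and $|Z|$ has $n$ maxima. Since the tangent angle is increasing, such a solution is Jordan if and only if $m=1$.

Given a solution, let $z=-i\overline Z\dot Z$, $r=|z|=|Z|$, and $h=\rr z$. Away from $0$,
\begin{equation}\label{eq21}
\dot z=izf(|z|)-i\, .
\end{equation}
Thus $r\dot r=-\ii z$ and $\dot h=g(r)\dot r$. Consequently $H=h-G(r)$ is constant, and
$$
(r\dot r)^2=W(r):=r^2-\bigl(G(r)+H\bigr)^2\, .
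$$
An {\bf orbit} of $f$ will mean a non-constant periodic orbit of (\ref{eq21}) in $\C\setminus\{0\}$. Orbits correspond to pairs consisting of a level $H$ and an interval $[r_1,r_2]\subset\R^+$, the {\bf range}, such that $W>0$ on $]r_1,r_2[$ and $r_1,r_2$ are simple zeros of $W$. Since $h=G+H$ is increasing in $r$, necessarily $h(r_2)=r_2$, and $W'(r_2)<0$ means that $g(r_2)>1$. The orbit is {\bf untwisted} if $h(r_1)=r_1$, and {\bf twisted} if $h(r_1)=-r_1$. Its {\bf net winding} is
\begin{equation}\label{eq22}
\omega=\frac1{2\pi}\oint f(|z|)\,\dd t=\frac1\pi\int_{r_1}^{r_2}\frac{g\,\dd r}{\sqrt W}=\frac1\pi\int_{h(r_1)}^{h(r_2)}\frac{\dd h}{\sqrt{r^2-h^2}}\, .
\end{equation}
Each orbit belongs to a smooth local family parametrized by $H$, and $\omega'$ denotes the derivative of $\omega$ along this family.

\begin{prop}\label{prop21}
Each orbit of $f$ comes from exactly one solution, modulo rotations. This solution is closed if and only if $\omega$ is rational, and its type is $(m,n)$ if $\omega=m/n$ in lowest terms. Every closed solution that avoids $0$ and is not a centered circle arises in this way.
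\end{prop}

\begin{proof}
The solutions belonging to $z$ are $Z=\overline{iz}\,e^{i\vartheta}$, where $\vartheta$ is any primitive of $f(|z|)$; indeed, $\dot Z=e^{i\vartheta}$ by (\ref{eq21}). If $T$ is the minimal period of $z$, then $|Z|$ has one maximum per period $T$, and $Z(t+T)=e^{2\pi i\omega}Z(t)$. Since every period of $Z$ is a period of $z$, all claims follow.
\end{proof}

Define $\rho$ by $\rho(G(r))=r^2$. At $x=G(r)$, using (\ref{eq13}),
\begin{equation}\label{eq23}
\rho'=\frac2f\, ,\qquad \rho''=-\frac{2\beta}{g^2}\, ,\qquad \rho'''=-\frac{2K'}{r^2g}\, .
\end{equation}
Recall that a divided difference of $\rho$ of order $j$, with nodes not all equal, is an average of $\rho^{(j)}/j!$ whose weight is positive between the extreme nodes \cite{deBoor}. With $x_i=G(r_i)$,
$$
W=\rho(x)-(x+H)^2=(x-x_1)(x_2-x)\bigl(1-\rho[x_1,x,x_2]\bigr)\, ,
$$
and therefore
\begin{equation}\label{eq24}
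\omega=\frac1\pi\int_0^1\Bigl(1-\rho\bigl[x_1,(1-u)x_1+ux_2,x_2\bigr]\Bigr)^{-1/2}\frac{\dd u}{\sqrt{u(1-u)}}\, .
\end{equation}
The expression in large parentheses is an average of $1+\beta/g^2$ over the range. In particular, $\omega<1$ whenever $f'>0$.

A twisted orbit winds once around $0$, counter-clockwise. Writing $z=re^{i\varphi}$ gives $\dot\varphi=f\cdot(1-g^{-1}\cos\varphi)$, and integration over a period yields
\begin{equation}\label{eq25}
|1/\omega-1|\le 1/\min\nolimits_{[r_1,r_2]}g\qquad\mbox{for every twisted orbit}\, .
\end{equation}

All solutions fit into one family provided that
\begin{equation}\label{eq26}
g'>0\, ,\qquad \lim\nolimits_{r\to\infty}g(r)=\infty\, ,\qquad g(r)=O(r^\eta)\mbox{ as $r\to0$, for some $\eta>0$}\, .
\end{equation}
This holds if $f'>0$, and also if $f(r)=r^b$ with $b>-1$. Under (\ref{eq26}), normalize $G(0+)=0$, let $r^*$ be the unique solution of $g=1$, and put $H^*=r^*-G(r^*)>0$.

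\begin{lem}\label{lem22}
Assume {\rm (\ref{eq26})}. Apart from the centered circle of radius $r^*$, there is exactly one solution modulo rotations for each $H<H^*$, and there are no others. It comes from an untwisted orbit if $H>0$ and from a twisted orbit if $H<0$. If $H=0$ it passes through $0$; then {\rm (\ref{eq22})} and {\rm (\ref{eq24})} apply with $r_1=0$, and $\omega$ determines closedness and type as in Proposition \ref{prop21}. The function $\omega$ is continuous on $]-\infty,H^*[$, with
$$
\omega(-\infty)=1\, ,\qquad \omega(H^*-)=\frac1{\sqrt{1+\beta(r^*)}}\, .
$$
\end{lem}

\begin{proof}
One has $W>0$ precisely if $-r-G<H<r-G$. The lower bound decreases from $0$ to $-\infty$. The upper bound is strictly concave, starts at $0$, has its maximum $H^*$ at $r^*$, and tends to $-\infty$. This accounts for all $H\ne0$.

If a solution meets $0$, then $H=0$ on each maximal interval where $Z\ne0$. For $H=0$ one has $\dot r^2=1-(G/r)^2$, so $r$ goes from $0$ to $r_2$ and back in a finite time $T$. Meanwhile the tangent turns by the finite angle $2\pi\omega$ given by (\ref{eq22}). The next loop is a rotated copy of this one, and the rotation is fixed by the continuity of $\dot Z$. Thus $Z(t+T)=e^{2\pi i\omega}Z(t)$, as before.

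The two limits follow from (\ref{eq25}) and (\ref{eq24}), respectively. It remains to show continuity at $H=0$. Assume that $\eta\le\frac12$, and take a small $\varepsilon>0$ with $g(\varepsilon)\le\frac12$. For small $|H|$ and $r_1<r\le\varepsilon$ one has $r-|h|\ge\frac12(r-r_1)$, and hence $W\ge\frac12r(r-r_1)$ and $g/\sqrt W\le C(r-r_1)^{\eta-1}$. The part $r\le\varepsilon$ of the integral in (\ref{eq22}) is therefore $O(\varepsilon^\eta)$, uniformly in $H$. The remaining part is continuous in $H$, because the zero $r_2$ is simple.
\end{proof}

\section{Monotone net winding for twisted orbits}\label{sec3}

Both ends of the range of a twisted orbit move in the same direction as $H$ varies. Because of this, the sign of $\omega'$ can be read off from (\ref{eq24}).

\begin{lem}\label{lem31}
If $K'\le0$ (respectively, $K'\ge0$) on the range of a twisted orbit, then $\omega'\le0$ (respectively, $\omega'\ge0$). The inequality is strict unless $K$ is constant on the range.
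\end{lem}

\begin{proof}
Differentiating $G(r_1)+H=-r_1$ and $G(r_2)+H=r_2$ gives
$$
\frac{\dd r_1}{\dd H}=-\frac1{g(r_1)+1}<0\, ,\qquad \frac{\dd r_2}{\dd H}=-\frac1{g(r_2)-1}<0\, .
$$
Hence all three nodes in (\ref{eq24}) have a negative derivative. The derivative of a second divided difference with respect to a node is the third divided difference in which that node is repeated. It is thus an average of $\rho'''/6$ with a weight that is positive on $]x_1,x_2[$. Now apply (\ref{eq23}).
\end{proof}

\begin{theorem}\label{thm32}
For every smooth $f:\R^+\to\R^+$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\omega'\le0$ for every twisted orbit of $af$ and every $a>0$;
\item[\rm (ii)] $K'\le0$ on $\R^+$.
\end{enumerate}
The same is true with both inequalities reversed.
\end{theorem}

\begin{proof}
Lemma \ref{lem31} gives (ii)$\Rightarrow$(i). It also gives the converse, once every sufficiently short interval $[r_1,r_2]$ around a given point is known to be the range of a twisted orbit of some $af$. Let $a=(r_1+r_2)/(G(r_2)-G(r_1))$, and choose $H$ so that $h=aG+H$ runs from $-r_1$ to $r_2$. If the interval is short, then $h'=ag>1$ on it. Hence $|h|<r$ in its interior, and both zeros of $W$ are simple.
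\end{proof}

\section{Monotone net winding for untwisted orbits}\label{sec4}

Consider an untwisted orbit. Let $\tau$ be a primitive of $f(r)/r$, so that $D=\dd/\dd\tau$, and let
$$
c=\frac hr=\frac{G+H}{r}\, .
$$
Then $0<c<1$ inside the range, $c=1$ at both ends, and $Dc(r_1)<0<Dc(r_2)$. Moreover, $Dc=r-c/f$, and differentiating again gives a linear equation that does not involve $H$:
\begin{equation}\label{eq41}
D^2c=Kc\, .
\end{equation}

Suppose that the part of the range where $K>0$ is an interval. It is non-empty because $Dc(r_1)<Dc(r_2)$. On either side of it $Dc$ is non-increasing, and so has no zero. Thus $c$ has a single critical point, a non-degenerate minimum at which $K>0$. Denote the minimal value by $k_0$. For $k_0<k\le1$, let the indices $1$ and $2$ indicate evaluation at the left and the right solution of $c=k$, respectively, and define
\begin{equation}\label{eq42}
q_i=\frac1{|Dc|_i}\, ,\quad Q=q_1+q_2\, ,\quad Y=K_1q_1^3+K_2q_2^3\, ,\quad \Lambda(k)=Q-(k^2-k_0^2)Y\, .
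\end{equation}

\begin{lem}\label{lem41}
In this setting, with $d=\sqrt{1-k_0^2}$,
\begin{equation}\label{eq43}
\omega'=-\frac1{\pi d}\int_0^{\pi/2}\Lambda\Bigl(\sqrt{k_0^2+d^2\sin^2u}\,\Bigr)\sin u\,\dd u\, .
\end{equation}
\end{lem}

\begin{proof}
For $E$ near $1$ and $H$ near the given level, let $A(H,E)=\int r\sqrt{E-c^2}\,\dd\tau$, taken between the two simple zeros of $E-c^2$. An affine change of variable to a fixed interval shows that $A$ is smooth. Since $\partial c/\partial H=1/r$,
$$
\frac{\partial A}{\partial E}(H,1)=\frac12\int\frac{r\,\dd\tau}{\sqrt{1-c^2}}=\frac\pi2\,\omega\, ,\qquad
\frac{\partial A}{\partial H}(H,E)=-\int\frac{c\,\dd\tau}{\sqrt{E-c^2}}\, .
$$
Let $w=\pm\sqrt{c^2-k_0^2}$, with the sign of $Dc$. This is a smooth coordinate, and $c\,\dd\tau=\mu(w)\,\dd w$ with the smooth positive function $\mu=w/Dc$. Equality of mixed partial derivatives yields
\begin{align}
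\omega'&=-\frac2\pi\,\frac{\partial}{\partial E}\bigg|_{E=1}\int_{-\pi/2}^{\pi/2}\mu\Bigl(\sqrt{E-k_0^2}\,\sin u\Bigr)\dd u\nonumber\\
&=-\frac1{\pi d}\int_0^{\pi/2}\bigl(\mu'(d\sin u)-\mu'(-d\sin u)\bigr)\sin u\,\dd u\, .\label{eq44}
\end{align}
By (\ref{eq41}), $\mu'=1/Dc-w^2K/(Dc)^3$. Hence $\mu'(w)-\mu'(-w)=\Lambda\bigl(\sqrt{k_0^2+w^2}\,\bigr)$ for $w>0$.
\end{proof}

For small orbits, this recovers the coefficient of \cite[Prop.~4.7]{Berger}.

\begin{lem}\label{lem42}
Let $g(r_0)=1$ and $K(r_0)>0$. As $H$ increases to $H_0=r_0-G(r_0)$, there are untwisted orbits whose ranges shrink to $r_0$, and along these
$$
\omega'\to-\frac{S(r_0)}{24K(r_0)^{7/2}}\, .
$$
\end{lem}

\begin{proof}
The orbits exist because $r-G$ has a non-degenerate maximum at $r_0$. The minimum of $c$ is non-degenerate for $H=H_0$ also, so $\mu$ is smooth in $(w,H)$ near $(0,H_0)$. Since $d\to0$, (\ref{eq44}) shows that $\omega'\to-\frac12\mu''(0)$, with $\mu$ taken at $H=H_0$, where $k_0=1$.

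Regard $K$ as a function of $w$. By (\ref{eq41}), the $w$-derivative of $(Dc)^2$ is $2wK$, so $\mu(w)^{-2}=2\int_0^1uK(uw)\,\dd u$. At $w=0$, therefore,
$$
\mu=K^{-1/2}\, ,\qquad \mu'=-\tfrac13K^{-3/2}K_w\, ,\qquad \mu''=\tfrac13K^{-5/2}K_w^2-\tfrac14K^{-3/2}K_{ww}\, .
$$
From $\dd/\dd w=(\mu/c)D$ it follows that, at the same point,
$$
K_w=K^{-1/2}DK\, ,\qquad K_{ww}=K^{-1}D^2K-\tfrac13K^{-2}(DK)^2\, .
$$
Thus $\mu''(0)=\frac1{12}K^{-7/2}S$.
\end{proof}

The next lemma is the central step of this article. The contributions of the two branches to $\Lambda$ need not have a sign individually, so the branches are compared through a system of differential inequalities.

\begin{lem}\label{lem43}
Assume that the part of the range of an untwisted orbit where $K>0$ is an interval, and that $S\ge0$ on this interval. Then $\omega'\le0$. The inequality is strict unless $K$ is constant on the range.
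\end{lem}

\begin{proof}
By Lemma \ref{lem41}, it suffices to show that $\Lambda\ge0$, and that $\Lambda\not\equiv0$ unless $K$ is constant. In this proof, a dot denotes $\dd/\dd k$. By (\ref{eq41}),
\begin{equation}\label{eq45}
\dot q_i=-kK_iq_i^3\, ,\qquad \dot Q=-kY\, .
\end{equation}
Let $k_*>k_0$ be the supremum of all $k\le1$ such that $K>0$ wherever $c\le k$. Reversing the direction of $\tau$ preserves (\ref{eq41}), $S$, and $\Lambda$, and it interchanges the two branches.

\medskip\noindent
{\em Step 1: A change of variable.}
Where $K>0$, let $P=K^{-1/3}$, and let a prime denote the derivative $PD$. From (\ref{eq41}) and (\ref{eq12}),
$$
Pc''=c+P'c'\, ,\qquad Pc'''=(1+P'')c'\, ,\qquad P''=\tfrac12PD^2(P^2)=\frac{S}{9K^3}\ge0\, .
$$
Put $y_i=|c'|_i$, $\nu_i=(c'')_i$, $p_i=(P')_i$, and $e_i=(P'')_i\ge0$. Then $q_i=P_i/y_i$ and $K_iq_i^3=y_i^{-3}$. Furthermore,
\begin{equation}\label{eq46}
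P_1\nu_1=k-p_1y_1\, ,\qquad P_2\nu_2=k+p_2y_2\, ,
\end{equation}
as well as
\begin{equation}\label{eq47}
\dot y_i=\frac{\nu_i}{y_i}\, ,\quad \dot\nu_i=\frac{1+e_i}{P_i}\, ,\quad \dot P_i=(-1)^i\frac{p_i}{y_i}\, ,\quad \dot p_i=(-1)^i\frac{e_i}{y_i}\, .
\end{equation}
In particular, $\nu_i$ is increasing, and it is positive since $c''>0$ at the minimum. Also,
\begin{equation}\label{eq48}
\frac{\dd}{\dd k}\bigl(P_iy_i^2\bigr)=2k+3(-1)^ip_iy_i\, .
\end{equation}
For $k_0<k<k_*$, (\ref{eq45}) and (\ref{eq47}) give
\begin{equation}\label{eq49}
\frac{\dd}{\dd k}\,\frac{\Lambda}{Q^3}=\frac{3(k^2-k_0^2)}{Q^4}\,\Sigma\, ,\qquad\mbox{where}\quad \Sigma=Q\Bigl(\frac{\nu_1}{y_1^5}+\frac{\nu_2}{y_2^5}\Bigr)-kY^2\, .
\end{equation}
Let $\Delta=P_2y_2^2-P_1y_1^2$ and $\Pi=P_1y_2+P_2y_1=y_1y_2Q$. Eliminating $\nu_1,\nu_2$ by means of (\ref{eq46}) yields
\begin{equation}\label{eq410}
P_1P_2(y_1y_2)^5\,\Sigma=k\Delta^2+\Pi\,\bigl(p_2P_1y_1^4-p_1P_2y_2^4\bigr)\, .
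\end{equation}

\medskip\noindent
{\em Step 2: If $k_0<k<k_*$, then $\Sigma\ge0$, with equality only if $p_1=p_2=0$.}
Since $P''\ge0$, always $p_1\le p_2$. If $p_1\le0\le p_2$, the claim is evident from (\ref{eq410}). The case $p_2<0$ turns into the case $p_1>0$ when $\tau$ is reversed. So assume that $p_1>0$ at a level $\widehat k<k_*$. Throughout $]k_0,\widehat k]$ one then has $0<p_1\le p_2$ and $P_1<P_2$. Consider
$$
U=P_2\nu_1y_2^2-ky_1^2-p_1y_2^3\, ,\qquad V=p_2\nu_1-p_1\nu_2\, ,\qquad J=p_2y_1^2-p_1y_2^2\, ,
$$
together with
\begin{equation}\label{eq411}
B=P_2\nu_1-p_1y_2=\frac{U+ky_1^2}{y_2^2}\, .
\end{equation}
As $k\to k_0$, the functions $\Delta,U,V,J$ tend to $0$, whereas $B\to k_0>0$. By (\ref{eq47}) and (\ref{eq48}),
\begin{align*}
\dot\Delta&=3(p_1y_1+p_2y_2)\, ,\\
\dot V&=\frac{p_2}{P_1}-\frac{p_1}{P_2}+e_1\Bigl(\frac{p_2}{P_1}+\frac{\nu_2}{y_1}\Bigr)+e_2\,\frac{B}{P_2y_2}\, ,\\
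\dot U&=3y_2V+\frac{\Delta}{P_1}+e_1\Bigl(\frac{P_2y_2^2}{P_1}+\frac{y_2^3}{y_1}\Bigr)\, ,\\
\dot J&=2V+e_1\frac{y_2^2}{y_1}+e_2\frac{y_1^2}{y_2}\, .
\end{align*}
The first equation gives $\Delta>0$. Suppose that $B$ has a first zero in $]k_0,\widehat k]$. Up to and including this level, the second equation gives $V>0$, and then the third gives $U>0$. This contradicts (\ref{eq411}). Hence $B>0$ on $]k_0,\widehat k]$, and consequently $V$, $U$, and $J$ are positive there.

By (\ref{eq46}), $P_1U=k\Delta-p_1y_2^2\Pi$. The right-hand side of (\ref{eq410}) therefore equals
$$
P_1\bigl(\Delta U+y_1^2\,\Pi J\bigr)>0\, ,
$$
which proves the claim. Note for later use that
\begin{equation}\label{eq412}
q_2\nu_1-p_1>0\qquad\mbox{for all }k_0<k<k_*\, .
\end{equation}
This is trivial if $p_1\le0$, and otherwise it is the inequality $B>0$.

\medskip\noindent
{\em Step 3: Levels up to $k_*$.}
As $k\to k_0$ one has $Q\to\infty$, while $0<Y/Q^3\le\max K$. Hence $\Lambda/Q^3\to0$. By (\ref{eq49}) and Step 2, $\Lambda\ge0$ on $]k_0,k_*]$. Moreover, $\Lambda(k_*)>0$ unless $K$ is a positive constant on $\{c\le k_*\}$, which forces $k_*=1$. If $k_*=1$, the proof is complete.

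\medskip\noindent
{\em Step 4: Levels beyond $k_*$.}
Let $k_*<1$, so that $\Lambda(k_*)>0$. Reversing $\tau$ if necessary, assume that $K_2=0$ at $k_*$. Then $K_2\le0$ on $[k_*,1]$, and $q_2$ is non-decreasing there by (\ref{eq45}). Fix $\widehat k\in\,]k_*,1]$. If $K_1\le0$ at $\widehat k$, then $\Lambda(\widehat k)\ge Q>0$. Otherwise $K_1>0$ on $]k_0,\widehat k]$, and all quantities with index $1$ are defined on this interval. On $[k_*,\widehat k]$,
$$
y_1^3\Lambda\ge\Psi:=P_1y_1^2+q_2y_1^3-k^2+k_0^2\, ,
$$
with equality at $k_*$, and (\ref{eq47}), (\ref{eq48}) give $\dot\Psi\ge3y_1(q_2\nu_1-p_1)$. The last factor is non-negative at $k_*$ by (\ref{eq412}). It stays non-negative, because $q_2$ and $\nu_1$ are positive and non-decreasing while $p_1$ is non-increasing. Thus $\Psi(\widehat k)\ge\Psi(k_*)>0$, and $\Lambda(\widehat k)>0$.
\end{proof}

To turn Lemma \ref{lem43} into a characterization, call $r_0\in\R^+$ {\bf enclosed} if the graph of $G$ lies strictly above its tangent at $r_0$ at some point to the left of $r_0$, and also at some point to the right. Every point with $K>0$ is enclosed. If $\{K>0\}$ is an interval, then no other point is, because $G$ is concave on one entire side of any other point.

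\begin{theorem}\label{thm44}
For every smooth $f:\R^+\to\R^+$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\omega'\le0$ for every untwisted orbit of $af$ and every $a>0$;
\item[\rm (ii)] $K>0$ and $S\ge0$ at every enclosed point.
\end{enumerate}
In this case, $\omega'<0$ for every untwisted orbit on whose range $K$ is not constant.
\end{theorem}

\begin{proof}
Assume (ii), and consider an untwisted orbit, say for $a=1$. The chord of $G$ over $[r_1,r_2]$ has slope $1$ and lies strictly above the graph on $]r_1,r_2[$. Suppose that $\{K>0\}\cap[r_1,r_2]$ has two different components. Let $\alpha$ be the right end of the left one and $\gamma$ the left end of the right one, so $r_1<\alpha\le\gamma<r_2$. The point $\alpha$ is not enclosed, yet $G$ is strictly convex immediately to its left. Hence $G$ does not exceed its tangent at $\alpha$ anywhere to the right, and
$$
g(\alpha)\ge\frac{G(r_2)-G(\alpha)}{r_2-\alpha}>1\, .
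$$
Likewise $g(\gamma)<1$. Some $r_0\in\,]\alpha,\gamma[$ therefore has $g(r_0)=1$ and $g'(r_0)\le0$. The tangent at $r_0$ is parallel to the chord and lies strictly below it. Thus $r_0$ is enclosed, contrary to (ii). Lemma \ref{lem43} consequently applies, and it gives (i) and the last assertion.

Now assume (i). If $K(r_0)>0$, then Lemma \ref{lem42} with $a=1/g(r_0)$ shows that $S(r_0)\ge0$. Suppose that some enclosed $r_0$ has $K(r_0)\le0$. Rescale $f$ so that $g(r_0)=1$, and let $F=G-r$. This function exceeds $F(r_0)$ somewhere on each side of $r_0$. By Sard's theorem, it has a regular value $-H$ slightly above $F(r_0)$. The component of $\{F<-H\}$ containing $r_0$ is then the interior of the range of an untwisted orbit.

Among the critical points of $F$ in this range, let $\widehat r$ have the largest value. Then $F''(\widehat r)\le0$. For otherwise $\widehat r\ne r_0$, and the next critical point in the direction of $r_0$ would have a larger value. As $H$ increases to $-F(\widehat r)$, the orbit continues smoothly, with $\widehat r$ in its range. Put $\varepsilon=-F(\widehat r)-H$. If $F''(\widehat r)<0$, then $0<W\le C\bigl(\varepsilon+(r-\widehat r)^2\bigr)$ on a fixed neighbourhood of $\widehat r$. If $F''(\widehat r)=0$, then $0<W\le C\varepsilon$ for $|r-\widehat r|\le\varepsilon^{1/3}/C$. Either way $\omega\to\infty$ as $\varepsilon\to0$, by (\ref{eq22}). This contradicts (i).
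\end{proof}

\begin{rem}
(i) Unlike Theorem \ref{thm32}, Lemma \ref{lem43} does not remain true with the signs of $S$ and $\omega'$ reversed. Indeed, if $K$ is positive and non-constant on the range and $S\equiv0$ there, then $\omega'<0$.

(ii) Theorem \ref{thm44} also covers decreasing $f$. For the Gaussian $f(r)=e^{-r^2/2}$, one has $\{K>0\}=\,]0,1[$ and $f^6S=2\beta^2(\beta^2+3\beta+12)>0$. Hence $\omega'<0$ for every untwisted orbit of every $af$.
\end{rem}

\section{Counting closed solutions of $\kappa=af(r)$}\label{sec5}

In this section $f'>0$, so Lemma \ref{lem22} applies to $af$ for every $a>0$. The only circle that solves $\kappa=af(r)$ is centered at $0$, and its radius $r_a$ is determined by $ar_af(r_a)=1$. The main result can now be stated. It needs no separate hypothesis for the twisted orbits.

\begin{theorem}\label{thm51}
Let $f:\R^+\to\R^+$ be smooth with $f'>0$. The following are equivalent:
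\begin{enumerate}
\item[\rm (i)] for every $a>0$, any two closed solutions of $\kappa=af(r)$ of the same type differ by a rotation;
\item[\rm (ii)] for every $a>0$, the net winding of $af$ is decreasing on all of $]-\infty,H^*[$;
\item[\rm (iii)] $S\ge0$ on $\R^+$, and $K$ is constant on no non-empty open interval.
\end{enumerate}
In this case, $\kappa=af(r)$ has, modulo rotations, exactly one closed solution of type $(m,n)$ for each pair of coprime $m,n\in\N$ with
\begin{equation}\label{eq51}
m<n<m\sqrt{1+\beta(r_a)}\, ,
\end{equation}
and it has no other non-circular closed solutions. In particular, modulo rotations it has exactly $\bigl\lceil\sqrt{1+\beta(r_a)}\,\bigr\rceil-2$ non-circular Jordan solutions.
\end{theorem}

\begin{proof}
Assume (iii). Since $\beta>0$, one has $K>0$ and $K^{-2/3}<f^{4/3}$. Moreover, $K^{-2/3}$ is a convex function of $\tau$, because $D^2K^{-2/3}=\frac29K^{-8/3}S$. Suppose that its derivative is negative at some $\tau_0$. Then, with positive constants $C_0,C_1$,
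$$
f^{4/3}>K^{-2/3}\ge C_0+C_1(\tau_0-\tau)\qquad\mbox{for }\tau\le\tau_0\, .
$$
Thus $f(0+)>0$, and so $\tau\to-\infty$ as $r\to0$. The same inequality now makes $f$ unbounded near $0$, which is impossible for increasing $f$. Hence $K'\le0$ on $\R^+$. Lemmas \ref{lem31} and \ref{lem43} give $\omega'<0$ for $H<0$ and for $0<H<H^*$, respectively. Since $\omega$ is continuous, (ii) follows.

By Proposition \ref{prop21} and Lemma \ref{lem22}, (ii) implies (i) as well as the description (\ref{eq51}). The non-circular Jordan solutions are those with $m=1$ and $2\le n<\sqrt{1+\beta(r_a)}$.

Finally, assume (i). For each $a$, the continuous function $\omega$ takes each rational value at most once. It is therefore monotone, since otherwise a whole interval of values would be taken twice. As $\omega<1=\omega(-\infty)$, it is non-increasing, and Theorem \ref{thm44} gives $S\ge0$. Suppose that $K$ is constant on an open interval. By (\ref{eq13}), $\beta/g^2$ is a positive constant there, so $\beta$ is increasing. Choose $a$ such that $r_a$ lies in this interval and $\sqrt{1+\beta(r_a)}$ is rational. By (\ref{eq24}), all orbits of $af$ with $H$ close to $H^*$ have the same rational net winding $1/\sqrt{1+\beta(r_a)}$. This contradicts (i).
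\end{proof}

The second condition in (iii) only excludes that $f^{-2}$ is an affine function of $r^2$ on some interval. It holds automatically if $S>0$, and also if $f$ is real-analytic.

\begin{example}
If $\beta>0$, $\beta_1\ge0$, and $\beta_2\le2\beta_1$, then $S>0$ by (\ref{eq14}). These conditions are preserved by products and positive powers of $f$. They hold for $f(r)=r$. For $0<\lambda\le2$ they also hold for $e^{r^\lambda}$, where $\beta_1=\lambda\beta$ and $\beta_2=\lambda\beta_1$, and for $C+r^\lambda$ with $C>0$, where $\beta_1=\beta(\lambda-\beta)$ and $\beta_2=(\lambda-2\beta)\beta_1$. Theorem \ref{thm51} therefore lists the closed solutions for every finite product of positive powers of these functions.

If $\lambda>2$, then in the last two families $f^6S=3\lambda(2-\lambda)\beta+O(\beta^2)$ is negative for small $r$. Uniqueness then fails for some $a$.
\end{example}

\begin{example}
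The count of Jordan solutions can fail as well if $S$ takes negative values. Let $f(r)=r^3e^{5(\log r)^3}$ and $a=1$. Then $\beta=3+15(\log r)^2$, $r_a=1$, and $S(1)=-72$. By Lemmas \ref{lem22} and \ref{lem42}, $\omega<\frac12$ just below $H^*$. Since $\omega(-\infty)=1$, there is a Jordan solution of type $(1,2)$, although $\lceil\sqrt{1+\beta(1)}\,\rceil-2=0$.
\end{example}

Whatever the sign of $S$, a bound on $\beta$ restricts the possible types. The comparison used here is analogous to the monotonicity in the exponent $q$ established in \cite[Thm.~5.1]{LW}.

\begin{prop}\label{prop54}
Let $0<\beta\le b$ on $\R^+$ for some constant $b$. Then every non-circular closed solution of $\kappa=f(r)$ has a type with $m<n<m\sqrt{1+b}$. In particular, if $0<rf'\le3f$, then the circle is the only Jordan solution.
\end{prop}

\begin{proof}
Since $\omega<1$, only a lower bound for $\omega$ is needed. Fix $H<H^*$. As $f/r^b$ is non-increasing, $h=G+H$ is a concave function of $r^{b+2}$. Choose $\widetilde a>0$ and $\widetilde H$ so that $\widetilde h=\widetilde a\,r^{b+2}/(b+2)+\widetilde H$ agrees with $h$ at $r_1$ and $r_2$. Then $\widetilde h\le h$ in between, and so the inverse functions satisfy $\widetilde r(h)\ge r(h)>|h|$ for $h(r_1)<h<h(r_2)$. Thus $[r_1,r_2]$ is also the range for $\widetilde ar^b$ at the level $\widetilde H$. By the last integral in (\ref{eq22}), its net winding $\widetilde\omega$ is at most $\omega$. Finally, $\widetilde\omega>1/\sqrt{1+b}$ by Theorem \ref{thm51}(ii) and Lemma \ref{lem22}.
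\end{proof}

\section{An application: All closed solutions of $\kappa=ar^b$}\label{sec6}

For $f(r)=r^b$,
$$
K'=-2b(b+1)r^{-2b-1}\, ,\qquad f^6S=2b^2(b+1)^2\, ,
$$
so the preceding results cover every orbit. It suffices to consider $a>0$, since reversing the orientation changes the sign of $\kappa$. For $b>-1$ let
$$
\omega_0=\frac{b+2}{2(b+1)}\, ,\qquad \omega_1=\frac1{\sqrt{b+1}}\, .
$$
In the following theorem, the case $m=1$ is \cite[Thm.~5.6]{Berger}, and the assertions about untwisted solutions also follow from \cite{LW,Tao}.

\begin{theorem}\label{thm61}
Let $a>0$ and $b\in\R$. If $b\ne-1,0$, the only circle solving $\kappa=ar^b$ is the centered one of radius $a^{-1/(b+1)}$. Modulo rotations, and with $m,n\in\N$ coprime, the remaining closed solutions are exactly the following.
\begin{enumerate}
\item[\rm (i)] If $b>0$, there is one of type $(m,n)$ whenever $\omega_1<m/n<1$. It is untwisted, passes through $0$, or is twisted, according as $m/n$ is less than, equal to, or greater than $\omega_0$.
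\item[\rm (ii)] If $-1<b<0$, there is one twisted solution of type $(m,n)$ whenever $1<m/n<\omega_0$, one untwisted solution whenever $\omega_1<m/n<\omega_0$, and one solution through $0$ if $m/n=\omega_0$.
\item[\rm (iii)] If $b<-1$, there is one of type $(m,n)$ whenever $m>n$, and it is twisted.
\end{enumerate}
If $b=0$, the solutions are the circles of radius $1/a$. If $b=-1$, closed solutions exist in only two cases. For $a=1$ they are the centered circles. If $a>1$ and $a/\sqrt{a^2-1}=m/n$, they are the rotations and dilations of a single twisted solution of type $(m,n)$.
\end{theorem}

\begin{proof}
The case $b=0$ is clear. For $b\ne-1$, a dilation reduces the problem to $a=1$.

Let $b>-1$ and $b\ne0$, so Lemma \ref{lem22} applies. For $H=0$ one has $c=r^{b+1}/(b+2)$, and (\ref{eq22}) gives
$$
\omega(0)=\frac1\pi\cdot\frac{b+2}{b+1}\int_0^1\frac{\dd c}{\sqrt{1-c^2}}=\omega_0\, .
$$
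By Lemma \ref{lem43}, $\omega$ decreases on $[0,H^*[$ from $\omega_0$ to $\omega_1$. By Lemma \ref{lem31}, it passes from $1$ to $\omega_0$ on $]-\infty,0]$, decreasing if $b>0$ and increasing if $b<0$. This proves (i) and (ii).

Now let $b\le-1$. No solution passes through $0$. Indeed, $Z(t_0)=0$ would give $\kappa\ge a|t-t_0|^b$, which is not integrable, whereas the tangent angle is continuous. There are no untwisted orbits either, by (\ref{eq41}) and $K\le0$.

If $b<-1$ and $a=1$, then $g(r_2)>1$ means that $r_2<1$. Conversely, given $r_2\in\,]0,1[$, let $H=r_2-G(r_2)$. Then $h-r$ is increasing on $]0,r_2]$ and vanishes at $r_2$, so $h(0+)<0$. Hence $h+r$ has a unique zero $r_1<r_2$, and this zero is simple. The orbits are thus parametrized by $r_2\in\,]0,1[$, and $H$ is decreasing in $r_2$. Since $K'<0$, Lemma \ref{lem31} shows that $\omega$ is increasing in $r_2$. As $r_2\to0$, (\ref{eq25}) gives $\omega\to1$. As $r_2\to1$, the function $W$ acquires a double zero at $1$, and $\omega\to\infty$ by Fatou's lemma. This proves (iii).

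Finally, if $b=-1$ then $g\equiv a$. Centered circles are solutions precisely if $a=1$, and orbits require $a>1$. In the latter case there is one orbit for each $r_2>0$, with $r_1=r_2(a-1)/(a+1)$. The corresponding solutions are dilations of one another, and (\ref{eq24}) gives $\omega=(1-a^{-2})^{-1/2}$.
\end{proof}

\begin{rem}
In \cite{Berger}, solutions are required to be $C^\infty$ at the origin as well. Along such a curve with $Z(0)=0$, the curvature near $t=0$ is $|t|^b$ times a smooth positive function. With that convention, the solution through $0$ in (i) and (ii) has to be omitted unless $b$ is an even integer. The rest of Theorem \ref{thm61} is unaffected.
\end{rem}

\end{document}
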